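\documentclass[oneside,a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,booktabs}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\1}{\mathbf{1}}

\title[Loss of diversity in an arbitrary environment]{Loss of diversity for a Wright-Fisher diffusion with selection in an arbitrary environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In a multi-type Wright-Fisher diffusion without mutations, genetic drift eventually removes all types but one. We ask how long this can be delayed by an environment that favors now one type and now another. The environment may be any locally bounded function of time, of any strength and regularity, provided that it does not react to the type frequencies. We prove that the mean fixation time is bounded by a universal constant. More precisely, the probability that $k$ types are still present at time $t$ is at most $C_k e^{-k(k-1)t}$, which is the neutral rate of decay, and the mean number of types at time $t\leq 1$ is at most $C\log(e/t)/t$. The constants depend neither on the environment, nor on the initial frequencies, nor on the number of types. For two types we obtain an exact comparison: the fixation time is stochastically largest for the neutral diffusion started from $1/2$. Bounds given by the Ancestral Selection Graph deteriorate as selection gets stronger, so we use an entropy argument instead. Drift produces entropy at a rate that no environment can reduce, while the extinction of one type among $d$ erases, on average, an amount of order at most $\log d$.
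\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Wright-Fisher diffusions are the standard description of type frequencies in a large haploid population. When there are no mutations, random reproduction (genetic drift) removes the types one after the other. Under neutrality a single type is left after a time of order one, however many types were present at the start. Whether selection of changing direction can hold off this loss is an old question (see e.g.\ \cite{Dem,Gil,KL,TIM,NB}). Recent work models the changes by a L\'evy process. Cordero and V\'echambre \cite{CV} treat environments that always favor the same type. V\'echambre \cite{V} lets the environment favor either of two types and obtains a series for the fixation probability. Skewed reproduction and frequency-dependent selection are added in \cite{CHV}. These works deal with two types and mostly with environments whose law is homogeneous in time. Biswas, Etheridge and Klimek \cite[Sect.~2]{BEK} point out that, even without spatial structure, it is not known in general when a fluctuating environment can maintain variation, and that the role of drift has received little attention.

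Here we answer this question, drift included, for the haploid diffusion with any number $d$ of types and any environment. We study the system
\begin{equation}\label{wf}
dX_a = X_a\Big(s_a(t)-\sum_{b} s_b(t)X_b\Big)dt+\sqrt{2X_a}\,dB_a-X_a\sum_b\sqrt{2X_b}\,dB_b ,\qquad 1\leq a\leq d,
\end{equation}
where $X_a(t)$ is the frequency of type $a$, $s_a(t)$ is its fitness, and the $B_a$ are independent Brownian motions. We call the cumulated fitness $L_a(t)=\int_0^t s_a(r)dr$ the \emph{environment}. The model makes sense for every locally bounded measurable $L=(L_1,\dots,L_d)$, see Section \ref{diffusion}. A jump $\Delta$ of $L$ multiplies each $X_a$ by $e^{\Delta_a}$, after which the frequencies are renormalized. Thus $L$ can be a path of a L\'evy process, a periodic function, or a function designed to keep as many types alive as possible. The only restriction is that it does not depend on the $B_a$.

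We are interested in the number of surviving types and in the fixation time,
\[
K(t):=\#\{a: X_a(t)>0\},\qquad T:=\inf\{t\geq0: K(t)=1\}.
\]
Our main result (Theorems \ref{thsmall} and \ref{thmain}) is that
\[
\E[K(t)]\leq \frac{C\log(e/t)}{t}\quad (0<t\leq 1),\qquad \P(K(t)\geq k)\leq C_k\,e^{-k(k-1)t},\qquad \E[T]\leq C,
\]
with constants that do not depend on $d$, $L$ or $X(0)$. Apart from the constants and the logarithm, these bounds are attained by the neutral model. In this sense no environment maintains diversity longer than no selection at all.

The proof goes as follows. We write the frequencies as weighted ratios of martingales and approximate these by a particle system. We show that the total entropy which this system can produce in one unit of time is limited (Proposition \ref{budget}). Since the rate of production is at least a quarter of $\E[K(t)]^2$, the number of types must drop quickly (Theorem \ref{thsmall}). Once it is bounded, a spectral argument gives the sharp exponential rates (Proposition \ref{allalive} and Theorem \ref{thmain}). For two types, a symmetrization argument yields an exact comparison with the neutral model, which also covers the jump-diffusion of \cite{V} (Theorem \ref{thtwo}).

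\subsection{Relation with finite population models}

Consider a Wright-Fisher population of $N$ individuals in which the parent of each child is drawn with probability proportional to its fitness. The fitness depends on the type and on the generation. Equation \eqref{wf} is the usual diffusion approximation of this model, with $2N$ generations as unit of time and $L_a$ as cumulated log-fitness of type $a$. A bound $\E[T]\leq C$ thus corresponds to fixation within $O(N)$ generations. All our statements are about the diffusion.

\subsection{Classical techniques and difficulties with many types}\label{difficulties}

For bounded selection, fixation in finite time is well known (see e.g.\ \cite{GCS}). It can be read from the Ancestral Selection Graph \cite{KN}, whose two-sided and multi-type forms are studied in \cite{V} and \cite{Hum}. The lines of this graph branch at a rate proportional to the strength of selection, and the mean time needed to reach a single line grows exponentially with that rate. Such bounds say nothing about strong environments. For two types in a Brownian environment there are explicit formulas \cite{KL,TIM}, but they have no analogue for a general $L$.

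One thing does not depend on the environment. In the coordinates $\log (X_a/X_b)$, selection acts by translations and drift is symmetric with respect to Lebesgue measure. As long as no type is lost, we are therefore dealing with a diffusion stirred by an incompressible flow, to which Nash's method \cite{Nash} applies. This gives a bound for each fixed $d$.

The difficulty is to make it uniform in $d$. Restarting Nash's argument after each extinction suggests a time of order $1/k$ for passing from $k$ to $k-1$ types, and these times are not summable. The following heuristic shows that the obstacle is real. The noise felt by one type depends on the abundance of the others. An environment that does not observe the population can therefore still use some types as sensors, and let their survival decide what happens to the rest. Each extinction then erases a coordinate, and with it some of the randomness that drift has created. We have to show that too little is erased to keep the remaining types alive. Limiting feedback by an entropy balance is a familiar idea in control theory \cite{TL}; we have not seen it used for this problem.

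\subsection{Biological motivations}

Allele frequencies that oscillate with the seasons are documented at hundreds of sites in \emph{Drosophila} \cite{Berg}, and fluctuating selection is a recurrent candidate explanation for genetic variation. In an infinite haploid population the type with the largest geometric mean fitness prevails \cite{Dem,Gil}. This criterion is silent when the means are equal, and it does not say how long the competition lasts. Moreover, averaging over a symmetric environment produces a drift towards intermediate frequencies that can be as strong as one likes (see Section \ref{exlevy}), which looks like balancing selection. Our results show that this effect never wins against genetic drift. Variation that persists much longer than under neutrality needs an ingredient absent from \eqref{wf}, such as dominance, frequency dependence, mutation, recombination, spatial structure or the storage effect \cite{CW}.

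\subsection{Organization of the paper}

Section \ref{tools} introduces our tools and states the results. Section \ref{examples} contains examples, consequences and open questions. The entropy balance is established in Section \ref{entropy} and applied to the number of types in Section \ref{number}. Section \ref{two} is devoted to two types. The construction of the processes is postponed to Appendix \ref{app}, which is followed by a table of notations.

\section{Main tools, methods, and results}\label{tools}

Throughout, $C$ denotes a finite universal constant whose value may change from line to line. Any dependence of a constant is indicated by a subscript or in words. We write $\log^{\pm}$ for the positive and negative parts of $\log$, $|n|=\sum_a n_a$, and $e_a$ for the basis vectors.

\subsection{The diffusion in a fixed environment}\label{diffusion}

\begin{defi}\label{defmodel}
An \emph{environment} is a locally bounded measurable function $L:[0,\infty)\to\R^d$. We set
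\[
M_{ab}(t):=e^{L_b(t)-L_a(t)},\qquad c_a(t,z):=\sum_b M_{ab}(t)z_b .
\]
Given a probability vector $x$, let $\zeta$ be the nonnegative solution of
\begin{equation}\label{zeta}
d\zeta_a=\sqrt{2\zeta_a\,c_a(t,\zeta)}\,dB_a,\qquad \zeta_a(0)=x_ae^{-L_a(0)} .
\end{equation}
The Wright-Fisher diffusion in the environment $L$ i\textup{s} $X_a(t):=e^{L_a(t)}\zeta_a(t)/\sum_b e^{L_b(t)}\zeta_b(t)$. We denote its law by $\P^L_x$.
\end{defi}

This is a version of the classical representation of Wright-Fisher diffusions by time-changed branching diffusions \cite{Shi,Per}. If $L$ is $C^1$ with derivative $s$, then $Z_a=e^{L_a}\zeta_a$ satisfies $dZ_a=s_aZ_adt+\sqrt{2Z_a|Z|}\,dB_a$, and It\^o's formula shows that $X=Z/|Z|$ solves \eqref{wf}. In particular $X$ is a neutral diffusion on every interval where $L$ is constant. A random environment independent of $B$ is handled by conditioning on it. Since our bounds are uniform in $L$, they hold both quenched and annealed.

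By the strong Markov property, the types alive at a stopping time $\tau$ evolve afterwards as in Definition \ref{defmodel}, with $K(\tau)$ types and environment $L(\tau+\cdot)$.

\subsection{A particle system}\label{particles}

Entropy is easier to handle on a countable space. Let $n(t)$ be the Markov chain on $\N_0^d$ with transitions
\begin{equation}\label{rates}
n\to n+e_a\quad\text{and}\quad n\to n-e_a,\qquad\text{each at rate } n_a\,c_a(t,n).
\end{equation}
Each $n_a$ is a critical birth-death process run with the clock $\int_0^t c_a(r,n(r))dr$. We write $K(n)$ for the number of nonzero coordinates of $n$, and $p_t$ for the law of $n(t)$. We always start from a finitely supported law. The following standard facts are proved in Appendix \ref{app}.

\begin{prop}\label{approx}
\begin{enumerate}
\item[(i)] Equation \eqref{zeta} has a pathwise unique nonnegative solution, and $\zeta$ never hits the origin. The $\zeta_a$ and the $n_a$ are martingales absorbed at $0$, with all moments bounded on bounded time intervals.
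\item[(ii)] If $L^k\to L$ almost everywhere and locally boundedly, and $\zeta^k(0)\to\zeta(0)$, then $\zeta^k\to\zeta$ in law.
\item[(iii)] If $n_a(0)=\lceil N\zeta_a(0)\rceil$ for all $a$, then $n/N\to\zeta$ in law as $N\to\infty$.
\end{enumerate}
\end{prop}

The number of nonzero coordinates is a lower semicontinuous function. Upper bounds on $\E[K(t)]$ or $\P(K(t)\geq k)$ therefore pass to the limit in (ii) and (iii).

\subsection{Three functionals}\label{functionals}

Let $p$ be a law on $\N_0^d$ with finite second moments and let $H(p)=-\sum_n p(n)\log p(n)$ be its entropy. We measure the roughness of $p$ by
\[
I_t(p):=\sum_{a}\sum_n n_ac_a(t,n)\Big(\sqrt{p(n+e_a)}-\sqrt{p(n)}\Big)^2,\qquad
J(p):=\sum_a\sum_n n_a\,|p(n+e_a)-p(n)| .
\]
The first is a Fisher information and is convex in $p$. The second does not involve the environment.

We partition $\N_0$ into $\{0\}$ and the intervals $[m,2m)$, $m=1,2,4,\dots$, and call a product of $d$ such sets a \emph{box}. The third functional is
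\[
D(p):=\sum_{\text{boxes }R}p(R)\Big(\log \#R-H\big(p(\cdot\,|\,R)\big)\Big).
\]
It measures how well $n$ is known beyond the orders of magnitude of its coordinates.

\subsection{Main results}\label{results}

The key estimate limits the Fisher information that can be spent in one unit of time.

\begin{prop}[entropy budget]\label{budget}
For every $d\geq2$, every environment and every $s\geq0$, the chain \eqref{rates} satisfies
\[
\int_s^{s+1}I_r(p_r)\,dr\leq 2D(p_s)+Cd\log d .
\]
\end{prop}

It implies that the number of types comes down from infinity, uniformly in the environment.

\begin{theo}\label{thsmall}
There is a universal constant $C$ such that, for all $d\geq 2$, all environments $L$ and all $x$,
\[
\E^L_x[K(t)]\leq \frac{C\log(e/t)}{t},\qquad 0<t\leq1 .
\]
\end{theo}

Next we bound the time until the first extinction, for a fixed number of types.

\begin{prop}\label{allalive}
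For each $d\geq2$ there is a constant $C_d$ such that $\P_x^L(K(t)=d)\leq C_d\,e^{-d(d-1)t}$ for all $L$, $x$ and $t\geq0$.
\end{prop}

Together these give our main result.

\begin{theo}\label{thmain}
For each $k\geq2$ there is a constant $C_k$ such that, for all $d\geq 2$, all environments $L$ and all $x$,
\[
\P^L_x(K(t)\geq k)\leq C_k\,e^{-k(k-1)t},\qquad t\geq0 .
\]
In particular $\P^L_x(T>t)\leq Ce^{-2t}$ and $\E^L_x[T]\leq C$ for a universal constant $C$.
\end{theo}

For two types we write $X$ for $X_1$ and $x$ for $x_1$. We also consider the jump-diffusion of \cite{V},
\begin{equation}\label{vsde}
dX(t)=X(t-)(1-X(t-))\,d\omega(t)+\sqrt{2X(t)(1-X(t))}\,dB(t),
\end{equation}
in which $\omega$ is a fixed path with constant slope and with finitely many jumps, all in $(-1,1)$, on each bounded interval. Its jumps $x\mapsto x+zx(1-x)$ differ from those of Definition \ref{defmodel}.

\begin{theo}\label{thtwo}
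Let $X$ be either the diffusion of Definition \ref{defmodel} with $d=2$, or the solution of \eqref{vsde}, with any environment and any starting point. Let $g:(0,1)\to[0,\infty)$ be continuous, symmetric about $1/2$ and non-increasing on $[1/2,1)$, and set $g(0)=g(1)=0$. Then
\[
\E[g(X(t))]\leq \E^0_{1/2}[g(X(t))],\qquad t\geq0,
\]
where the right-hand side refers to the neutral diffusion started from $1/2$. In particular,
\begin{equation}\label{twobounds}
\P(T>t)\leq\P^0_{1/2}(T>t)\leq\tfrac32e^{-2t},\qquad \E[T]\leq\log2,\qquad \E[X(t)(1-X(t))]\leq\tfrac14e^{-2t}.
\end{equation}
\end{theo}

To our knowledge, Theorems \ref{thsmall} and \ref{thmain} are the first bounds on the loss of diversity that are uniform both in the environment and in the number of types. Their proofs do not use Theorem \ref{thtwo}.

\section{Examples, applications, and generalizations}\label{examples}

\subsection{Examples and applications}

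\subsubsection{Case without selection}
If $L\equiv0$, then $\E[X_1(t)\cdots X_k(t)]=x_1\cdots x_k\,e^{-k(k-1)t}$. The exponents in Theorem \ref{thmain} therefore cannot be improved. If moreover $x_a=1/d$ and $d\to\infty$, then $K$ becomes the number of blocks of Kingman's coalescent with rate $2$ per pair, for which $\E[K(t)]\sim1/t$ as $t\to0$ and $\E[T]=1$. So Theorem \ref{thsmall} is optimal up to the logarithm.

\subsubsection{L\'evy environments}\label{exlevy}
The results apply to every L\'evy process $L$ in $\R^d$, with no moment assumption. For example, let $d=2$ and $L_1-L_2=\sqrt{2\gamma}\,W$ with $W$ a Brownian motion. Then
\[
dX=\gamma X(1-X)(1-2X)\,dt+\sqrt{2\gamma}\,X(1-X)\,dW+\sqrt{2X(1-X)}\,dB ,
\]
which is, up to a change of time unit, the equation of \cite[Sect.~1]{BEK}. Without the term in $dW$, the mean fixation time from $1/2$ grows exponentially in $\gamma$. With it, this mean is at most $\log 2$ for every $\gamma$.

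\subsubsection{Fixation probabilities in an in-homogeneous environment}
In \cite[Sect.~3.2.2]{V} the jumps of $\omega$ form an in-homogeneous Poisson process, and convergence of $X(t)$ is expected there under additional conditions on the intensity. No condition is needed. Let $h_a$ be the probability that type $a$ fixes. Since $X$ is constant after time $T$, we obtain the following.

\begin{cor}
In every environment some type fixes in finite time, and $\sum_a|h_a-\E[X_a(t)]|\leq Ce^{-2t}$ with $C$ universal. For \eqref{vsde}, quenched or annealed, $|h_1-\E[X(t)]|\leq\frac32e^{-2t}$.
\end{cor}

The finite-time series for $\E[X(t)]$ in \cite{V} thus approximates the fixation probability with an explicit error.

\subsubsection{Ancestors}
Split each type into $2^i$ subtypes with equal initial frequencies and the same fitness. These models are consistent in $i$, because the sum of two coordinates of \eqref{zeta} with the same $L_a$ satisfies an equation of the same form. As $i\to\infty$, the number of surviving subtypes increases to the number of initial individuals with descendants at time $t$. By monotone convergence, Theorems \ref{thsmall} and \ref{thmain} hold for this number too. The whole population therefore descends from one founder after a time whose mean is bounded by a universal constant.

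\subsection{Generalizations and open questions}

\subsubsection{Additional frequency-dependent selection}
Suppose that type $a$ has an extra fitness $f_a(t,X)$ with $|f_a|\leq\sigma$, for instance because of dominance. This adds the drift $f_a\zeta_a\,dt$ to \eqref{zeta}.

\begin{cor}
In this model $\E[T]\leq Ce^{C\sigma^2}$, whatever $d$, $L$ and $x$.
\end{cor}

\begin{proof}
The new law $\mathbb Q$ is obtained from $\P=\P^L_x$ by a Girsanov transformation with kernel $(f_a\sqrt{X_a/2})_a$, whose squared norm is at most $\sigma^2/2$. By the Cauchy-Schwarz inequality, $\P(T\leq t)^2\leq e^{\sigma^2t/2}\,\mathbb Q(T\leq t)$. Theorem \ref{thmain} gives a universal $t$ with $\P(T\leq t)\geq1/2$, and the Markov property concludes.
\end{proof}

\subsubsection{What we do not prove}
For $d\geq3$ we do not know whether $K(t)$ is stochastically largest for the neutral model with equal initial frequencies. We expect that the logarithm in Theorem \ref{thsmall} can be removed. We also leave open the analogue of Theorem \ref{thmain} for a Wright-Fisher population of finite size.

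\section{The entropy of the particle system}\label{entropy}

\subsection{Inequalities between the functionals}

\begin{lemme}\label{ineq}
For every law $p$ with finite second moments and every $t$,
\[
\sum_n p(n)K(n)\leq J(p),\qquad J(p)^2\leq4I_t(p),\qquad D(p)\leq d\log\big(1+J(p)/d\big).
\]
\end{lemme}

\begin{proof}
Summation by parts gives $\sum_nn_a(p(n)-p(n+e_a))=p(n_a\geq1)$, whence the first inequality.

For $n\neq0$ let $x_a(n):=n_a/c_a(t,n)$. These numbers sum to $1$ over $a$, and $x_a(n)\leq x_a(n+e_a)$. Since $n_a=\sqrt{n_ac_a}\sqrt{x_a}$, the Cauchy-Schwarz inequality gives
\[
J(p)^2\leq I_t(p)\sum_a\sum_{n\neq0}x_a(n)\big(2p(n)+2p(n+e_a)\big)\leq4I_t(p).
\]

For the last inequality, let $\rho$ be a law on an interval of $m$ integers, and let $V(\rho)$ be the sum of $|\rho(k+1)-\rho(k)|$ over consecutive points of the interval. Then $\max\rho\leq 1/m+V(\rho)$, so that
\begin{equation}\label{oned}
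\log m-H(\rho)\leq\log(1+mV(\rho)).
\end{equation}
Given the box containing $n$, the entropy of $n$ is at least the sum over $a$ of the conditional entropies of $n_a$ given the other coordinates. Apply \eqref{oned} to these conditional laws. On an interval $[m,2m)$ we have $m\leq n_a$, so the average of $mV$ is at most $J_a:=\sum_nn_a|p(n+e_a)-p(n)|$. Jensen's inequality yields $D(p)\leq\sum_a\log(1+J_a)\leq d\log(1+J(p)/d)$.
\end{proof}

\subsection{The entropy balance}\label{balance}

In this subsection and the next we assume that $p_0$ is supported on one box $R$, and we work on the time interval $[0,1]$. Types that are absent from $R$ play no role. We discard them, so that $R=\prod_a[m_a,2m_a)$ with at most $d$ factors. We set
\[
z_a(r):=\frac{n_a(r)}{m_a},\qquad \Gamma_{jb}(r):=\frac{m_b}{m_j}\int_0^rM_{jb}(u)\,du\quad(j\neq b).
\]
Each $z_a$ is a martingale with $z_a(0)\in[1,2)$.

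The jump of $n_j$ from $1$ to $0$ has rate $1+\sum_{b\neq j}M_{jb}n_b$. We split it into a transition of rate $1$ and, for each $b\neq j$, a transition of rate $M_{jb}n_b$ that we call the \emph{killing of $j$ by $b$}. All transitions other than killings are called \emph{ordinary}. If $j$ is killed by $b$ at a time $r\leq1$, we define
\[
\Delta_j:=\log^+\!\big((e+\Gamma_{jb}(r))\,z_b(r)\big)+2\log\log\big(e+\Gamma_{jb}(r)\big),
\]
and we set $\Delta_j:=0$ if $j$ is not killed by time $1$.

The idea is that ordinary transitions almost preserve the counting measure, so they create entropy. Killings destroy entropy, but no more than is needed to record the killer and the time of the killing. The variable $\Delta_j$ is the random part of the length of this record.

\begin{lemme}\label{lembal}
For all $t\leq1$,
\begin{equation}\label{bal}
\int_0^tI_r(p_r)\,dr+\frac12\sum_a\E\big[\log^-z_a(t);\,z_a(t)>0\big]\leq B:=D(p_0)+C_0\,d\log d+\sum_j\E[\Delta_j],
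\end{equation}
where $C_0\geq 1$ is universal. Moreover $1\leq B<\infty$.
\end{lemme}

\begin{proof}
Any state $n$ can be reached from $R$ in $O(1+|n|)$ jumps, each of rate at least $1$, through states whose total jump rate is $O((1+|n|)^2)$. Hence $-\log p_r(n)=O((1+|n|)^2)$ locally uniformly in $r>0$, with constants depending on $R$ and $L$. As all moments are bounded, $H(p_r)$ is continuous on $[0,1]$ and can be differentiated term by term. For almost every $r$, writing $p=p_r$,
\begin{equation}\label{deriv}
\frac{d}{dr}H(p_r)=\sum_{n\to n'}q\,p(n)\log\frac{p(n)}{p(n')},
\end{equation}
where the sum runs over all transitions and $q$ is the rate of the transition.

We use the inequality $u\log(u/v)\geq u-v+(\sqrt u-\sqrt v)^2$. For an ordinary transition we take $u=p(n)$ and $v=p(n')$. For a killing of $j$ by $b$ we take $u=qp(n)$ and $v=\gamma_{jb}\,p(n')$, where
\[
\gamma_{jb}(r):=\frac{\Gamma_{jb}'(r)}{d\,(e+\Gamma_{jb}(r))\log^2(e+\Gamma_{jb}(r))},\qquad\text{so that}\quad\int_0^1\gamma_{jb}(r)\,dr\leq\frac1d .
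\]
This gives
\[
q\,p(n)\log\frac{p(n)}{p(n')}\geq q\,p(n)-\gamma_{jb}\,p(n')-q\,p(n)\log\frac{q}{\gamma_{jb}} .
\]

Now compare the rates of the ordinary transitions into a state $n$ with the rates of all transitions out of $n$. Recall that $M_{aa}=1$. A coordinate with $n_a\geq1$ contributes
\[
(n_a+1)(c_a+1)+(n_a-1)(c_a-1)=2n_ac_a+2
\]
to the former and $2n_ac_a$ to the latter. A coordinate with $n_a=0$ contributes $1$ and $0$. The difference is therefore at most $2d$. Keeping the square terms of the upward jumps only, we get from \eqref{deriv}
\[
\frac{d}{dr}H(p_r)\geq I_r(p_r)-2d-\sum_{j\neq b}\gamma_{jb}(r)-\sum_{\text{killings}}q\,p(n)\log\frac q{\gamma_{jb}} .
\]
For a killing, $q=m_j\Gamma_{jb}'z_b$, so $\log(q/\gamma_{jb})\leq\log m_j+\log d+\Delta_j$ when it occurs. Each type is killed at most once. Integrating in time,
\begin{equation}\label{lower}
H(p_t)\geq H(p_0)+\int_0^tI_r(p_r)\,dr-3d-d\log d-\sum_j\Big(\P(n_j(t)=0)\log m_j+\E[\Delta_j]\Big).
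\end{equation}

For an upper bound on $H(p_t)$, let $\mu_a(0):=1/2$ and $\mu_a(k):=c\,k^{-1}(1+|\log(k/m_a)|)^{-2}$ for $k\geq1$. If the universal constant $c>0$ is small enough, $\mu_a$ has total mass at most $1$. Hence $H(p_t)\leq-\sum_a\E[\log\mu_a(n_a(t))]$. On $\{n_a\geq1\}$ we have
\[
-\log\mu_a(n_a)\leq\log m_a+C+3\log^+z_a-\tfrac12\log^-z_a ,
\]
and $\E[\log^+z_a]\leq\E[z_a]\leq2$. Therefore
\begin{equation}\label{upper}
H(p_t)\leq Cd+\sum_a\P(n_a(t)>0)\log m_a-\frac12\sum_a\E\big[\log^-z_a(t);\,z_a(t)>0\big].
\end{equation}
Since $\sum_a\log m_a-H(p_0)=D(p_0)$, the bound \eqref{bal} follows from \eqref{lower} and \eqref{upper}. Finally $B<\infty$, because the $\Gamma_{jb}$ are bounded on $[0,1]$ and $\P(\sup_r z_b(r)>u)\leq2/u$.
\end{proof}

\subsection{The cost of an extinction}

We must bound $\Delta_j$ although $\Gamma_{jb}$ can be arbitrarily large. The point is that $j$ can only survive until $\Gamma_{jb}$ is large if $b$ has become very rare. By the second term in \eqref{bal}, it is unlikely that $b$ is both very rare and alive. This bounds $\E[\Delta_j]$ in terms of $B$ itself, but only logarithmically.

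\begin{lemme}\label{cost}
For every $j$ we have $\E[\Delta_j]\leq C\log d+C\log B$.
\end{lemme}

\begin{proof}
For $b\neq j$ and $\ell\in\N_0$, let $s_{b\ell}$ be the deterministic time at which $\Gamma_{jb}$ reaches $2^\ell$. Set
\[
G_{b\ell}:=\{n_j(s_{b\ell})>0,\ n_b(s_{b\ell})>0\},\qquad Z_{b\ell}:=\sup_{s_{b\ell}\leq r\leq1}z_b(r),
\]
with $G_{b\ell}:=\emptyset$ and $Z_{b\ell}:=0$ if $\Gamma_{jb}(1)<2^\ell$. We claim that
\begin{equation}\label{claim}
\P\big(G_{b\ell},\ Z_{b\ell}>u2^{-\ell}\big)\leq3u^{-1/2},\qquad u>0 .
\end{equation}
Let $A:=m_j^{-1}\int_0^{s_{b\ell}}c_j(r,n(r))\,dr$. A critical birth-death process with unit rates started from $k$ individuals survives until time $v$ with probability at most $k/(1+v)$. By time change, $\P(n_j(s_{b\ell})>0,\ A\geq\sqrt u)\leq2u^{-1/2}$. On the other hand
\[
A\geq\int_0^{s_{b\ell}}z_b\,d\Gamma_{jb}\geq2^\ell\min_{r\leq s_{b\ell}}z_b(r).
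\]
So if $A<\sqrt u$, the martingale $z_b$ has gone below $\sqrt u\,2^{-\ell}$ by time $s_{b\ell}$. It then exceeds $u2^{-\ell}$ afterwards with probability at most $u^{-1/2}$. This proves \eqref{claim}.

Define
\[
Q:=\max\Big(\max_b\sup_{r\leq1}z_b(r),\ \max_{b,\ell}\ \1_{G_{b\ell}}\frac{2^\ell Z_{b\ell}}{(1+\ell)^4}\Big)\geq1 .
\]
A union bound and \eqref{claim} give $\P(Q>u)\leq Cd\,u^{-1/2}$ for $u\geq1$. Hence $\E[\log Q]\leq C\log d$.

Let $\ell^*$ be the largest $\ell$ such that $G_{b\ell}$ occurs for some $b$, with $\ell^*:=0$ if there is none. For $\ell\geq1$ we use \eqref{claim} with $u=2^{\ell/2}$, and then Markov's inequality with \eqref{bal} at time $t=s_{b\ell}$:
\[
\P(G_{b\ell})\leq3\cdot2^{-\ell/4}+\P\big(0<z_b(s_{b\ell})\leq2^{-\ell/2}\big)\leq\frac{CB}{\ell}.
\]
The events $G_{b\ell}$ decrease in $\ell$, so $\P(\ell^*\geq\ell)\leq CdB/\ell$. Hence $\E[\log(1+\ell^*)]\leq C+\log(dB)$.

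Suppose now that $j$ is killed by $b$ at time $r\leq 1$. If $\Gamma_{jb}(r)<1$, then $(e+\Gamma_{jb}(r))z_b(r)\leq4Q$. Otherwise choose $\ell$ with $2^\ell\leq\Gamma_{jb}(r)<2^{\ell+1}$. Almost surely $s_{b\ell}<r$, so $G_{b\ell}$ occurs, $\ell\leq\ell^*$, and
\[
(e+\Gamma_{jb}(r))\,z_b(r)\leq5\cdot2^\ell Z_{b\ell}\leq5(1+\ell^*)^4Q .
\]
In both cases $\log(e+\Gamma_{jb}(r))\leq2(1+\ell^*)$. Thus $\Delta_j\leq C+\log Q+6\log(1+\ell^*)$, and the lemma follows.
\end{proof}

\subsection{Conclusion of the proof of Proposition \ref{budget}}

Suppose first that $s=0$ and that $p_0$ is supported on one box. By Lemma \ref{cost},
\[
B\leq D(p_0)+Cd\log d+Cd\log B .
\]
We have $Cd\log B\leq B/2+C'd\log d$ with $C'$ universal, and $B$ is finite. Therefore $B\leq2D(p_0)+Cd\log d$, and \eqref{bal} with $t=1$ gives the result.

In general, condition on the box $R$ that contains $n(s)$, and apply the above in the environment $L(s+\cdot)$. The law $p_r$ is the mixture, with weights $p_s(R)$, of the conditional laws. Since $I_r$ is convex and $D(p_s)=\sum_Rp_s(R)D(p_s(\cdot\,|\,R))$, averaging over $R$ concludes the proof. \qed

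\section{The number of surviving types}\label{number}

\subsection{Small-time behavior: proof of Theorem \ref{thsmall}}

Proposition \ref{budget} cannot be used directly at time $0$, because $D(p_0)$ is of order $d\log N$ for the chain of Proposition \ref{approx}(iii). However, a large value of $D$ forces an exponentially large value of $J$, so the initial precision is lost quickly.

Fix $t\leq1$ and let $\Psi(s):=\int_s^tJ(p_r)^2dr$ for $s\leq t$. By Lemma \ref{ineq} and Proposition \ref{budget} there is a universal $C_1$ such that
\[
\Phi(s):=\Psi(s)-C_1d\log d\leq8d\log\big(1+J(p_s)/d\big).
\]
Suppose that $\Phi(t/2)\geq8d$. As $\Phi$ is non-increasing, $J(p_s)\geq\frac d2e^{\Phi(s)/8d}$ for all $s\leq t/2$. Hence, almost everywhere on $[0,t/2]$,
\[
\frac{d}{ds}e^{-\Phi(s)/4d}=\frac{J(p_s)^2}{4d}\,e^{-\Phi(s)/4d}\geq\frac d{16}.
\]
This gives $\Phi(t/2)\leq4d\log(32/(dt))$. In all cases we obtain $\Psi(t/2)\leq Cd\log(d/t)$.

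Since $K(n(r))$ is non-increasing in $r$, the first inequality of Lemma \ref{ineq} gives $\Psi(t/2)\geq\frac t2\,\E[K(n(t))]^2$. The resulting bound does not depend on $n(0)$, so by Proposition \ref{approx}(iii) it holds for the diffusion:
\[
\E^L_x[K(t)]\leq C\sqrt{\frac{d\log(d/t)}{t}}\leq\frac d8+\frac{2C^2\log(d/t)}{t}.
\]
We write $\log(d/t)=\log(dt)+2\log(1/t)$ and use $2C^2\log(dt)\leq dt/8+C'$. With a new universal constant we arrive at
\begin{equation}\label{onestep}
\E^L_x[K(t)]\leq\frac d4+\frac{C\log(e/t)}{t},\qquad 0<t\leq1,
\end{equation}
which also holds for $d=1$.

Let $t_i:=2^{-i}t$. We apply \eqref{onestep} to the types alive at time $t_{i+1}$, over the interval $[t_{i+1},t_i]$:
\[
\E[K(t_i)]\leq\frac14\E[K(t_{i+1})]+\frac{C\log(e/t_{i+1})}{t_{i+1}} .
\]
Since $4^{-i}\E[K(t_i)]\leq4^{-i}d\to0$, iteration yields
\[
\E[K(t)]\leq\frac Ct\sum_{i\geq0}4^{-i}2^{i+1}\big(\log(e/t)+(i+1)\log2\big)\leq\frac{C'\log(e/t)}{t}. \qed
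\]

\subsection{Survival of all types: proof of Proposition \ref{allalive}}

In this subsection constants may depend on $d$. By Proposition \ref{approx}(ii) we may assume that $L$ is a step function. While all types are alive, let $Y$ be the class of $(\log X_a)_a$ in $\mathcal H:=\R^d/\R(1,\dots,1)$. Norms below refer to Lebesgue measure on $\mathcal H$, and $\partial_a:=\partial/\partial y_a$.

Between two jumps of $L$, the process $Y$ is the neutral diffusion killed at the first extinction. By It\^o's formula and $\sum_a\partial_a=0$ on $\mathcal H$, its generator is
\[
\sum_a\frac1{x_a}(\partial_a^2-\partial_a)=\sum_a\partial_a\Big(\frac1{x_a}\partial_a\Big),\qquad \frac1{x_a}=1+\sum_{b\neq a}e^{y_b-y_a}.
\]
Its semigroup $P_r$ is therefore symmetric and sub-Markovian. The Dirichlet form is the closure from $C_c^\infty(\mathcal H)$ of $\mathcal E(f)=\int\sum_ax_a^{-1}(\partial_af)^2dy$. At a jump of $L$ the process $Y$ is translated. The transition operator $U_{s,t}f(y):=\E[f(Y_t);K(t)=d\,|\,Y_s=y]$ is thus a product of translations and of operators $P_r$ with total duration $t-s$. The same is true of its adjoint.

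We use three inequalities, with a constant $c>0$:
\begin{equation}\label{three}
\mathcal E(f)\geq d(d-1)\|f\|_2^2,\qquad
\mathcal E(f)\geq c\,\frac{\|f\|_2^{2+4/(d-1)}}{\|f\|_1^{4/(d-1)}},\qquad
\mathcal E(f)\geq c\,\frac{\|f\|_2^4}{\|f\|_\infty^2}.
\end{equation}
The first holds because $\prod_ax_a$ is a positive eigenfunction with eigenvalue $-d(d-1)$. The second is Nash's inequality in dimension $d-1$, as $1/x_a\geq1$. For the third, let $\rho=e^{y_b-y_a}$. Since $\partial_a\rho=-\rho$, we have $\int\rho f^2=2\int\rho f\partial_af$, and so $\int\rho f^2\leq4\int\rho(\partial_af)^2$. Hence $4\mathcal E(f)\geq\int Vf^2$ with $V:=\sum_{a\neq b}e^{y_b-y_a}$. It remains to note that $\|f\|_2^4\leq\|f\|_\infty^2\int Vf^2\int V^{-1}$ and that $V^{-1}$ is integrable on $\mathcal H$.

Follow a function $f$ through a product of the above form. The $L^1$ and $L^\infty$ norms do not increase. The quantity $\|f\|_2^2$ is unchanged by translations and has derivative $-2\mathcal E(f)$ along $P_r$. Integrating the three differential inequalities that result from \eqref{three}, we get
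\[
\|U_{s,t}\|_{2\to2}\leq e^{-d(d-1)(t-s)},\qquad \|U_{s,s+1}\|_{2\to\infty}\leq C_d,\qquad \|U_{s,s+1}1\|_2\leq C_d .
\]
The second bound is dual to the $L^1\to L^2$ bound for the adjoint. The third is obtained for indicators of bounded sets and extended by monotone convergence. For $t\geq2$ it follows that
\[
\|U_{0,t}1\|_\infty=\|U_{0,1}U_{1,t-1}U_{t-1,t}1\|_\infty\leq C_d^2\,e^{-d(d-1)(t-2)} .
\]
By Proposition \ref{approx}(ii), $U_{0,t}1$ is lower semicontinuous, so the bound holds at every point. The case $t\leq2$ is trivial. \qed

\subsection{Conclusion of the proof of Theorem \ref{thmain}}

Let $T_j:=\inf\{t:K(t)<j\}$ and $\lambda:=k(k-1)$, and set $\delta:=1/(2\lambda)$. By Theorem \ref{thsmall} there is $k_0>k$, depending only on $k$, such that $\P^L_x(K(\delta)\geq k_0)\leq1/e$ for all $d$, $L$ and $x$. By the Markov property, $\P(T_{k_0}>t)\leq e^{1-2\lambda t}$. Hence $\E[e^{\lambda T_{k_0}}]$ is bounded by a universal constant.

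For $k\leq j<k_0$, at most $j$ types are alive at time $T_{j+1}$. By the strong Markov property and Proposition \ref{allalive},
\begin{equation}\label{stage}
\P(T_j-T_{j+1}>t\,|\,\mathcal F_{T_{j+1}})\leq C_j\,e^{-j(j-1)t}.
\end{equation}
We may assume $C_j\geq1$, so that \eqref{stage} holds for negative $t$ as well. For $j>k$ the exponent $j(j-1)$ exceeds $\lambda$. By successive conditioning, $\E[e^{\lambda T_{k+1}}]$ is therefore bounded in terms of $k$ only. Finally \eqref{stage} with $j=k$ gives
\[
\P(K(t)\geq k)=\P(T_k>t)\leq C_k\,e^{-\lambda t}\,\E[e^{\lambda T_{k+1}}],
\]
which is the required bound. \qed

\section{The case of two types}\label{two}

We work in the coordinate $y=\log(x/(1-x))$. The killed neutral semigroup $P_r$ has generator $f\mapsto(Af')'$, where $A(y)=4\cosh^2(y/2)$. The idea is that drift is weakest at $y=0$, so nothing is gained by moving away from that point. We make this precise with a comparison of concentrations in the manner of Talenti \cite{Tal} and Bandle \cite{Ban}.

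Let $f$ and $\bar f$ be bounded, continuous and nonnegative on $\R$. We write $f\preceq\bar f$ if $\bar f$ is even and non-increasing on $[0,\infty)$, and if
\[
\int_Ef\leq\bar F(|E|),\qquad\text{where }\ \bar F(\ell):=\int_{-\ell/2}^{\ell/2}\bar f,
\]
for all Borel sets $E$ of finite measure $|E|$. It suffices to check this for finite unions of intervals. Note that $\bar F$ is concave.

\subsection{A comparison lemma}

\begin{lemme}\label{compar}
Let $f\preceq\bar f$.
\begin{enumerate}
\item[(i)] If $\varphi$ is a $C^1$ bijection of $\R$ with $\varphi'\geq1$, then $f\circ\varphi\preceq\bar f$.
\item[(ii)] For all $r\geq0$ we have $P_rf\preceq P_r\bar f$.
\end{enumerate}
\end{lemme}

\begin{proof}
(i) By a change of variables, $\int_Ef\circ\varphi=\int fw$, where $0\leq w\leq1$ and $\int w=|E|$. By concavity, $\int fw\leq\int_0^1\bar F(|\{w>v\}|)\,dv\leq\bar F(|E|)$.

(ii) Let $R_h:=\int_0^\infty e^{-v}P_{hv}\,dv$. Since $R_{r/k}^kf\to P_rf$ boundedly as $k\to\infty$, it is enough to show that $u:=R_hf$ and $\bar u:=R_h\bar f$ satisfy $u\preceq\bar u$. These functions are $C^2$, tend to $0$ at $\pm\infty$, and solve $u-h(Au')'=f$ and $\bar u-h(A\bar u')'=\bar f$. The function $\bar u$ is even. It is non-increasing on $[0,\infty)$ because $|Y|$ is a one-dimensional diffusion, hence monotone in its starting point. Let $\bar U(\ell):=\int_{-\ell/2}^{\ell/2}\bar u$, so that $\bar U''(\ell)=\frac12\bar u'(\ell/2)\leq0$.

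Fix $k\geq1$ and $\epsilon>0$. We maximize
\[
W(E):=\int_Eu-\bar U(|E|)-\epsilon|E|
\]
over unions of at most $k$ bounded intervals. As $u<\epsilon$ outside a compact set, the maximum is attained. Suppose that it is positive. Write the maximizer as a union of disjoint nondegenerate intervals $[a_i,b_i]$, with total length $\ell$, leftmost point $a$ and rightmost point $b$.

Moving one endpoint at a time, the second-order conditions give $u'(a_i)\geq0$ and $u'(b_i)\leq0$. Now move $a$ to the left at speed $\alpha:=\sqrt{A(a)}$ and $b$ to the right at speed $\beta:=\sqrt{A(b)}$. This gives
\[
A(b)u'(b)-A(a)u'(a)\leq(\alpha+\beta)^2\,\bar U''(\ell).
\]
Since $b-a\geq\ell$, we have $\alpha+\beta=4\cosh\frac{a+b}4\cosh\frac{b-a}4\geq2\sqrt{A(\ell/2)}$. Therefore
\[
\int_E(Au')'\leq2A(\ell/2)\,\bar u'(\ell/2)=\int_{-\ell/2}^{\ell/2}(A\bar u')' .
\]
Inserting this into the equations for $u$ and $\bar u$, we get $\int_Ef\geq\bar F(\ell)+W(E)$, which contradicts $f\preceq\bar f$. So $W\leq0$, and we let $\epsilon\to0$.
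\end{proof}

\subsection{Proof of Theorem \ref{thtwo}}

We view $g$ as a function of $y$. If $L$ is a step function, $u(y):=\E_y[g(X(t))]$ is obtained from $g$ by translations and by operators $P_r$ of total duration $t$. By Lemma \ref{compar}, $u\preceq P_tg$. Shrinking $E$ to a point gives $u(y)\leq P_tg(0)$, as claimed.

A general $L$ is approximated by step functions that agree with it at times $0$ and $t$. As $g$ is lower semicontinuous on $[0,1]$, the bound passes to the limit by Proposition \ref{approx}(ii).

For \eqref{vsde}, the same approximation and Fatou's lemma show that Lemma \ref{compar}(ii) remains true when $P_r$ is replaced, on the left-hand side, by the killed semigroup with constant selection. In the coordinate $y$, the jump $x\mapsto x+zx(1-x)$ has derivative
\[
\frac{1+z(1-2x)}{1+z(1-2x)-z^2x(1-x)}\geq1,
\]
so Lemma \ref{compar}(i) applies to it. We conclude as before.

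It remains to derive \eqref{twobounds}. Take $g=\1_{(0,1)}$ and $g(x)=x(1-x)$, and recall that $\E^0_{1/2}[T]=\log2$ and that $e^{2t}X(t)(1-X(t))$ is a martingale under neutrality. Let $\hat\E$ refer to the Doob transform by this martingale, a symmetric diffusion with stationary density $6x(1-x)$. Started from $1/2$, its distance to $1/2$ is stochastically smaller than at stationarity. Hence
\[
\P^0_{1/2}(T>t)=\tfrac14e^{-2t}\,\hat\E_{1/2}\Big[\frac1{X(t)(1-X(t))}\Big]\leq\tfrac32e^{-2t}. \qed
\]

\appendix
\section{Construction and approximation: proof of Proposition \ref{approx}}\label{app}

Constants here depend on $d$, on $L$ and on a finite time horizon.

Consider a face of the orthant on which a given set of coordinates is positive and the others vanish. There the coefficients of \eqref{zeta} are locally Lipschitz in $\zeta$, uniformly in time, and grow at most linearly. So there is a unique strong solution until a further coordinate reaches $0$. A nonnegative local martingale stays at $0$ once it has reached it. Existence and pathwise uniqueness follow by induction on the number of positive coordinates. Linear growth gives bounded moments and the martingale property. The quadratic variation of $|\zeta|$ grows at rate $O(|\zeta|^2)$, so $\log|\zeta|$ stays finite.

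The generator of \eqref{rates} maps $|n|^k$ to $O(|n|^k)$ for every integer $k\geq1$. The chain therefore does not explode, its moments are bounded, and each $n_a$ is a martingale. This proves (i).

In (iii), the coordinates of $z=n/N$ are orthogonal martingales with jumps of size $1/N$, with moments bounded uniformly in $N$, and with predictable brackets $\int_0^t2z_a\,c_a(r,z)\,dr$. By the Aldous-Rebolledo criterion they are tight. The bracket is a continuous functional of the path, so every limit point solves the martingale problem associated with \eqref{zeta}. By (i) this problem has a unique solution (see \cite[Ch.~4 and 5]{EK}). The proof of (ii) is the same, with dominated convergence for the brackets. \qed

\begin{table}[h]
\caption{Table of notations}
\begin{tabular}{@{}lll@{}}
\toprule
\textit{Notation} & \textit{Meaning} & \textit{Location}\\
$X$, $K(t)$, $T$ & frequencies, number of types, fixation time & Section \ref{intro}\\
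$L$, $M_{ab}$, $c_a$ & environment and associated rates & Definition \ref{defmodel}\\
$\zeta$, $\P^L_x$ & underlying martingales, law of the diffusion & Definition \ref{defmodel}\\
$n(t)$, $p_t$ & particle system and its law & Section \ref{particles}\\
$H$, $I_t$, $J$, $D$ & entropy and related functionals & Section \ref{functionals}\\
$m_a$, $z_a$, $\Gamma_{jb}$ & initial scales, rescaled sizes and clocks & Section \ref{balance}\\
$\Delta_j$, $B$ & cost of an extinction, entropy budget & Section \ref{balance}\\
$P_r$, $U_{s,t}$, $\mathcal E$ & killed transition operators, Dirichlet form & Section \ref{number}\\
$\preceq$ & comparison of concentrations & Section \ref{two}\\
\bottomrule
\end{tabular}
\end{table}

\end{document}
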